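\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\capk}{\operatorname{Cap}_K}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Lifshitz tails in strongly correlated environments]{Lifshitz tails and trapping in strongly correlated Gaussian environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

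\begin{abstract}
We consider a random walk on $\Z^d$ killed at rate $v(\varphi_x)$, where $\varphi$ is a stationary Gaussian field whose covariance is regularly varying with index $-\alpha \in (-d,0)$. Examples include hard or soft traps on a level set of the Gaussian free field, and log-normal potentials. We determine the exact logarithmic asymptotics of the integrated density of states at the bottom of the spectrum, of the annealed survival probability and, for integrable potentials, of the quenched survival probability.

The Lifshitz exponent is $\alpha/2$ instead of $d/2$, it carries a logarithmic correction, and the constant is found by minimising Riesz capacity, instead of volume, at fixed Dirichlet eigenvalue. If $\alpha \ge d-2$ the minimiser is a ball, and we prove that the occupation measure of the surviving walk converges to its squared ground state. Our only hypothesis on the field concerns the asymptotics of its covariance.
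\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a centred stationary Gaussian field on $\Z^d$, $d \ge 1$, with covariance $K(x) = \E[\varphi_0\varphi_x]$, and let $v : \R \to [0,\infty]$ be non-increasing. We are interested in the bottom of the spectrum of
\[ H = -\Delta + v(\varphi), \qquad \Delta f(x) = \sum_{y \sim x} (f(y)-f(x)), \]
where sites of infinite potential carry a Dirichlet condition. For example, if $v = \infty \cdot \id_{(-\infty,h)}$ then $H$ is the Dirichlet Laplacian of the excursion set $\{\varphi \ge h\}$. The two basic observables are the \textit{integrated density of states} $N(E)$, which is the mean number of eigenvalues in $[0,E]$ per site, and the \textit{survival probability}
\[ Z_t = E_0 \Big[ \exp \Big( - \int_0^t v(\varphi_{X_s}) \, ds \Big) \Big], \]
where, under $P_0$, $X$ is the random walk with generator $\Delta$ started from the origin.

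\smallskip
For an i.i.d.\ field of soft traps it is known that, as $E \to 0$ and $t \to \infty$,
\begin{equation}
\label{e:iid}
-\log N(E) \sim c E^{-d/2}, \qquad -\log \E[Z_t] \sim c' t^{d/(d+2)}, \qquad -\log Z_t \sim c'' t (\log t)^{-2/d} .
\end{equation}
The first law was predicted by Lifshitz \cite{lif}, the second is due to Donsker and Varadhan \cite{dv75,dv79}, and the third to Sznitman \cite{szn98}; see \cite{ant,bk} for the lattice versions and \cite{kon} for a survey. All three express the fact that low energy states live in large trap-free balls, whose cost is proportional to their \textit{volume}. The walk conditioned to survive is in fact confined to such a ball \cite{bol,pov,szn98,dfsx}. The exponents persist for potentials with good mixing properties \cite{km} and for Gibbsian traps \cite{szn93}.

\smallskip
These results do not apply when $K$ is not summable, since a large region can then be cleared at less than volume cost. For the Gaussian free field (GFF), Bolthausen, Deuschel and Zeitouni \cite{bdz} showed that the cost of positivity on a box of side $R$ has order $R^{d-2} \log R$; see \cite{kur,ffm} for other fields. This gives lower bounds on $N(E)$ and $\E[Z_t]$. It does not give upper bounds, because a region which supports a low energy state can have any shape and may contain many traps. Exponents different from those in \eqref{e:iid} have been found for traps on a perturbed lattice \cite{fuk}, and Gaussian potentials that are unbounded below, for which the relevant events are local, are well understood \cite{gkm}. For traps built from a strongly correlated Gaussian field, including the GFF, we are not aware of any previous sharp result.

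\smallskip
We prove the analogues of \eqref{e:iid}, with exact constants, whenever $K(x) \sim k(|x|)$ and $k$ is regularly varying with index $-\alpha \in (-d,0)$. The answer can be guessed as follows. Raising the field by $a$ on a domain $RU$ costs $a^2 \capa(U)/(2k(R))$, where $\capa$ is the Riesz capacity, and it reduces the density of traps to about $e^{-a^2/(2K(0))}$. The remaining traps are harmless in either of two situations:
\begin{itemize}
\item Their density is below $R^{-2}$, so that they do not affect an eigenvalue of order $R^{-2}$. This is the threshold in the `crushed ice' problem \cite{rt}.
\item Their density is below $R^{-(d-\alpha)}$, so that removing them one at a time is cheaper than the shift itself.
\end{itemize}
One should therefore take $a^2 = 2K(0) \min\{2,d-\alpha\} \log R$, and choose $U$ of least capacity among domains with principal eigenvalue one. Most of our work goes into showing that no strategy does better.

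\smallskip
Throughout, $\Lambda_r = [-r,r]^d \cap \Z^d$, and $\|\cdot\|$ is the norm of $\ell^2(\Z^d)$ or $L^2(\R^d)$. The principal Dirichlet eigenvalue of $-\sum_i \partial_i^2$ on an open set $U$ is denoted $\lambda_1(U)$. We write $B_*$ for the centred ball with $\lambda_1(B_*) = 1$, whose radius $j_d$ is the first positive zero of the Bessel function $J_{d/2-1}$, and $F_* \ge 0$ for its normalised ground state, extended by zero. Constants $C$ may change from line to line.

\subsection{Results for the Gaussian free field}
The GFF on $\Z^d$, $d \ge 3$, has as covariance the Green's function $g(x) \sim c_d |x|^{2-d}$ of the discrete-time simple random walk, where $c_d = \frac d2 \Gamma(\frac d2 - 1) \pi^{-d/2}$. Set
\[ \gamma_d = g(0) j_d^{d-2}/c_d, \qquad \text{so that } \gamma_3 = 2\pi^2 g(0)/3 . \]

\begin{theorem}[Traps on a level set of the GFF]
\label{t:gff}
Let $\varphi$ be the GFF on $\Z^d$, $d \ge 3$, and let $v = v_0 \id_{(-\infty,h)}$ with $v_0 \in (0,\infty]$ and $h \in \R$. Then:
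\begin{enumerate}
\item As $E \downarrow 0$,
\[ -\log N(E) \sim \gamma_d E^{-(d-2)/2} \log(1/E). \]
\item As $t \to \infty$,
\[ -\log \E[Z_t] \sim \Big( \frac{dt}{d-2} \Big)^{1-2/d} (\gamma_d \log t)^{2/d}. \]
\item If $v_0 < \infty$ then almost surely, as $t \to \infty$,
\[ -\log Z_t \sim t \Big( \frac{2\gamma_d \log\log t}{d(d-2)\log t} \Big)^{2/(d-2)} . \]
\end{enumerate}
\end{theorem}

Theorem \ref{t:shape} below shows in addition that, under the annealed law conditioned on survival, the walk spends all but a vanishing fraction of its time in a ball with radius of order $(t/\log t)^{1/d}$.

\subsection{Discussion and open questions}

\subsubsection{Dependence on the potential}
The constants in \eqref{e:iid} depend on the density of traps, whereas those in Theorem \ref{t:gff} do not depend on $h$. In particular it is irrelevant whether $\{\varphi \ge h\}$ percolates. What matters is the rate at which $v$ vanishes at infinity. For instance, for the GFF and the log-normal potential $v(s) = e^{-bs}$, Theorem \ref{t:gen} gives
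\[ -\log N(E) \sim \frac{j_d^{d-2}}{2 b^2 c_d} E^{-(d-2)/2} \log^2(1/E) . \]

\subsubsection{A transition at $\alpha = d-2$}
For the GFF, the cost of a low eigenvalue agrees with the cost of positivity on the optimal domain. This is no longer so if $\alpha < d-2$, when the first of the two mechanisms above is the cheaper one. For the membrane model ($d \ge 5$, $\alpha = d-4$) the factor $\min\{2,d-\alpha\}$ equals $2$, while the corresponding factor for positivity is $4$ \cite{kur}. Hence the classical strategy of emptying a domain of traps gives the wrong constant.

\subsubsection{Open questions}
For $\alpha < d-2$ we give the constant as a variational formula and do not identify the minimiser. For hard traps we obtain the almost sure asymptotics of the principal eigenvalue, but not those of $Z_t$, which also involve the geometry of the infinite cluster. It would be interesting to know whether the whole range of the surviving walk is confined to a ball, as in \cite{bol,pov}.

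\subsection{The general theorems}
We make the following assumptions.

\begin{assumption}
\label{a:main}
\leavevmode
\begin{enumerate}
\item As $|x| \to \infty$, $K(x) \sim k(|x|)$, where $k > 0$ is regularly varying with index $-\alpha$ and $\alpha \in (0,d)$.
\item The function $v$ is non-increasing and not identically zero, and $s^{-p} \log(1/v(s)) \to b$ as $s \to \infty$, where either $p \in (0,2)$ and $b \in (0,\infty)$, or $p = 2$ and $b \in (0,\infty]$.
\end{enumerate}
\end{assumption}

Traps on a level set correspond to $p=2$, $b = \infty$. We may and do take $k$ continuous and decreasing on $[0,\infty)$ (see \cite{bgt} for this and other facts on regular variation). Write $\sigma^2 = K(0)$ and $\beta = \min\{2,d-\alpha\}$, and define
\[ A(\theta) = \sigma\sqrt{2\theta} \, \id_{p=2} + \Big( \frac{2-\theta}{b} \Big)^{1/p}, \qquad A = \max_{\theta \in [0,\beta]} A(\theta) . \]
Thus $A^2 = 2\sigma^2\beta$ if $b = \infty$, and $A = (2/b)^{1/p}$ if $p<2$.

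\smallskip
For bounded functions on $\R^d$ of bounded support, let $I(\rho,\rho') = \iint |x-y|^{-\alpha} \rho(x)\rho'(y) \, dx dy$ and $I(\rho) = I(\rho,\rho)$. For a bounded set $S$ of positive measure, let $\mathcal{P}(S)$ be the set of bounded probability densities that vanish outside $S$, and put
\[ \capa(S) = \Big( \inf_{\rho \in \mathcal{P}(S)} I(\rho) \Big)^{-1}, \qquad \kappa = \inf_{U \text{ bounded, open}} \capa(U) \lambda_1(U)^{\alpha/2} . \]
On open sets $\capa$ is the usual Riesz capacity, and the quantity minimised in $\kappa$ is scale invariant. We will see that $\kappa > 0$, and that $\kappa = \capa(B_*)$ if $\alpha \ge d-2$. In that case the formula for the capacity of a ball \cite{lan} gives
\begin{equation}
\label{e:kappa}
\kappa = \frac{j_d^\alpha \, \Gamma(d/2)}{\Gamma((d-\alpha)/2)\,\Gamma(1+\alpha/2)} .
\end{equation}
Finally, define the cost function
\[ \Phi(R) = \frac{\kappa A^2 (\log R)^{2/p}}{2k(R)}, \qquad R \ge 1, \]
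which is continuous, increasing and regularly varying with index $\alpha$, and define scales $R_t$ and $L_t$ by
\[ \alpha R_t^2 \Phi(R_t) = 2t \qquad \text{and} \qquad \Phi(L_t) = d \log t . \]
Let $\lambda(\Lambda)$ be the principal eigenvalue of $H$ with Dirichlet condition outside $\Lambda$.

\begin{theorem}
\label{t:gen}
Under Assumption \ref{a:main}:
\begin{enumerate}
\item $-\log N(E) \sim \Phi(E^{-1/2})$ as $E \downarrow 0$.
\item $-\log \E[Z_t] \sim (1+\alpha/2)\Phi(R_t)$ as $t \to \infty$.
\item Almost surely $\lambda(\Lambda_n) \sim L_n^{-2}$ as $n \to \infty$. If $\E[v(\varphi_0)] < \infty$, then almost surely $-\log Z_t \sim t L_t^{-2}$ as $t \to \infty$.
\end{enumerate}
\end{theorem}

Let $\widehat\P_t$ be the joint law of the field and the walk conditioned on survival, that is, the measure with density $\exp(-\int_0^t v(\varphi_{X_s})ds)/\E[Z_t]$ with respect to $\P \otimes P_0$.

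\begin{theorem}[Localisation]
\label{t:shape}
Suppose that Assumption \ref{a:main} holds with $\alpha \ge d-2$. There are centres $\xi_t = \xi_t(\varphi) \in \R^d$ such that, for every bounded Lipschitz function $G$ on $\R^d$,
\[ \frac1t \int_0^t G(X_s/R_t - \xi_t) \, ds \to \int G F_*^2 \qquad \text{in $\widehat\P_t$-probability.} \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:gff}]
Here $\alpha = d-2$, $A^2 = 4g(0)$ and $\kappa = j_d^{d-2}$, so that $\Phi(R) \sim 2\gamma_d R^{d-2}\log R$. Hence
\[ R_t^d \sim \frac{dt}{(d-2)\gamma_d \log t} \qquad \text{and} \qquad L_t^{d-2} \sim \frac{d(d-2)\log t}{2\gamma_d \log\log t}, \]
and we apply Theorem \ref{t:gen}.
\end{proof}

\subsection{Idea of the proof}
The central estimate is that, for large $M$, the event $\{\lambda(\Lambda_{MR}) \le R^{-2}\}$ has probability about $e^{-\Phi(R)}$. In the i.i.d.\ case the upper bound is usually proved by coarse graining and summing over the possible clearings. We avoid this sum by using Gaussian isoperimetry, in the spirit of the isoperimetric approach to large deviations \cite[Chapter 4]{led}: outside an event of probability $e^{-\tau^2/2}$ we have $\varphi = \psi + u$, where $\psi$ is a typical configuration and $u$ has Cameron--Martin norm at most $\tau$.

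\smallskip
The rest of the argument is deterministic. Fix $\theta < \beta$. A typical configuration has a deep minimum in most cells of volume $R^\theta$. Because $\theta < 2$, a state of energy $R^{-2}$ has negligible mass on the cells in which $u$ fails to lift this minimum. Because $\theta < d-\alpha$, the lifted minima have asymptotically the same capacity as the cells that contain them. The norm of $u$ is therefore bounded below in terms of the capacity of the support of the limiting state.

\subsection{Plan of the paper}
Section \ref{s:prelim} contains preliminaries, and Section \ref{s:var} studies the variational problem defining $\kappa$. Upper and lower bounds on the probability of a small eigenvalue are proved in Sections \ref{s:upper} and \ref{s:lower}, and the theorems are deduced in Section \ref{s:proofs}. Assumption \ref{a:main} is in force from now on.

\section{Preliminaries}
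\label{s:prelim}

\subsection{Gaussian inequalities}
For finitely supported $\mu : \Z^d \to \R$ let $\mathcal{E}(\mu) = \sum_{x,y} K(x-y)\mu(x)\mu(y)$. For finite $S \subset \Z^d$, let $\capk(S)$ be the reciprocal of the minimum of $\mathcal{E}$ over probability measures on $S$, with $\capk(\emptyset)=0$. The Cameron--Martin space of $\varphi$ restricted to a finite set $D$ consists of the functions $u = (K * \mu)|_D$ with $\mu$ supported on $D$, and its norm is $\|u\|_K^2 = \mathcal{E}(\mu)$. By the Cauchy--Schwarz inequality for $\mathcal{E}$,
\begin{equation}
\label{e:cs}
a^2 \capk(\{x \in D : u(x) \ge a\}) \le \|u\|_K^2, \qquad a > 0.
\end{equation}

We use three classical results: the isoperimetric inequality of Borell and Sudakov--Tsirelson, Borell's shift inequality, and the Khatri--\v{S}id\'ak inequality (see \cite{led,ls}).

\begin{proposition}
\label{p:gauss}
Let $D \subset \Z^d$ be finite and $\mathcal{G} \subset \R^D$ be a Borel set.
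\begin{enumerate}
\item If $\P[\varphi|_D \in \mathcal{G}] \ge 1/2$ and $\tau \ge 0$, then with probability at least $1-e^{-\tau^2/2}$ one can write $\varphi|_D = \psi + u$ with $\psi \in \mathcal{G}$ and $\|u\|_K \le \tau$.
\item If $\mathcal{G} = -\mathcal{G}$, then $\P[\varphi|_D - u \in \mathcal{G}] \ge e^{-\|u\|_K^2/2} \, \P[\varphi|_D \in \mathcal{G}]$.
\item For every centred Gaussian vector $(Y_0,\dots,Y_n)$ and $y_i \ge 0$,
\[ \P[|Y_i| \le y_i \ \forall i \ge 0] \ge \P[|Y_0| \le y_0] \, \P[|Y_i| \le y_i \ \forall i \ge 1]. \]
\end{enumerate}
\end{proposition}

We also need the standard fact that, for every $\eta > 0$, as $r \to \infty$,
\begin{equation}
\label{e:min}
\P \Big[ \min_{\{0,\dots,r-1\}^d} \varphi \le -(1-\eta)\sigma\sqrt{2d\log r} \Big] \to 1 .
\end{equation}
To see this, restrict $\varphi$ to a sublattice on which the covariances are at most $\delta$, and compare it by Slepian's lemma with $\sqrt{\delta}\,Y_0 + \sqrt{\sigma^2-\delta}\,Y_i$, for i.i.d.\ standard normals $Y_i$ and small $\delta>0$.

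\subsection{Energy of sparse measures}
Given an integer $r \ge 1$, a \textit{cell} is a set $Q = rj + \{0,\dots,r-1\}^d$ with $j \in \Z^d$. Given $R$, we write $\widehat Q = (Q + [0,1)^d)/R$. The next lemma says that the mass of each cell can be moved to a single point without changing the potential. It is a version, for sets of points, of the `condensation' property that Muirhead and Severo \cite[Section 2.2]{ms} proved for the capacity of line segments with respect to regularly varying kernels.

\begin{lemma}
\label{l:cond}
Let $\rho \ge 0$ be bounded with bounded support, and let $r = r(R)$ satisfy $r^d = o(R^d k(R))$. Choose a point $z_Q$ in each cell, and let $\mu = \sum_Q (\int_{\widehat Q} \rho) \, \delta_{z_Q}$. Then for every $M$, as $R \to \infty$ and uniformly in the choice of points,
\[ \sup_{x \in \Lambda_{MR}} \Big| \frac{(K*\mu)(x)}{k(R)} - (|\cdot|^{-\alpha} * \rho)(x/R) \Big| \to 0 \qquad \text{and} \qquad \frac{\mathcal{E}(\mu)}{k(R)} \to I(\rho). \]
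Both statements also hold with $|K|$ in place of $K$.
\end{lemma}

\begin{proof}
Note that $r = o(R)$, and fix $\delta > 0$. For cells of positive mass with $|z_Q - x| \ge \delta R$, the uniform convergence theorem for regularly varying functions gives $K(x-z_Q)/k(R) = (1+o(1))|x/R-y|^{-\alpha}$, uniformly in $y \in \widehat Q$. The other cells contribute at most $C\delta^{d-\alpha}$ to the Riesz potential, so it remains to bound their contribution to $(|K|*\mu)(x)$.

Each cell has mass at most $C(r/R)^d$. The boundedly many cells with $|z_Q-x| \le 2dr$ therefore contribute $o(k(R))$. For the rest we have $|K(x-z_Q)| \le Ck(|x-y|/2)$ for all $y \in Q$, and so by Karamata's theorem they contribute at most
\[ CR^{-d} \sum_{|y| \le 2\delta R} k(|y|/2) \le C\delta^d k(\delta R) \sim C\delta^{d-\alpha} k(R) . \]
Letting $\delta \to 0$ proves the first limit. The second follows by integrating against $\mu$, as the Riesz potential of $\rho$ is continuous.
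\end{proof}

\subsection{Spectral estimates}
For a configuration $\psi$ and a finitely supported function $f$, let
\[ \D(f) = \sum_{\{x,y\} : x \sim y} (f(x)-f(y))^2, \qquad \Q_\psi(f) = \D(f) + \sum_x v(\psi_x) f(x)^2, \]
with $\infty \cdot 0 = 0$. We call $f$ a \textit{state in $\Lambda$} if $f \ge 0$, $\|f\|=1$ and $f$ vanishes outside $\Lambda$. The minimum of $\Q_\psi$ over states in $\Lambda$ is denoted $\lambda_\psi(\Lambda)$, and we drop the subscript when $\psi = \varphi$. The triangle inequality in $\ell^2$ shows that
\begin{equation}
\label{e:convex}
\Q\Big( \Big( \sum_j f_j^2 \Big)^{1/2} \Big) \le \sum_j \Q(f_j) .
\end{equation}
Let $\mathcal{N}_\Lambda(E)$ be the number of Dirichlet eigenvalues of $H$ on $\Lambda$ in $[0,E]$. It is increasing in $\Lambda$ and additive over non-adjacent sets, so that
\begin{equation}
\label{e:ids}
N(E) := \lim_{n\to\infty} \frac{\E[\mathcal{N}_{\Lambda_n}(E)]}{|\Lambda_n|} = \sup_{n \in \mathbb{N}} \frac{\E[\mathcal{N}_{\Lambda_n}(E)]}{(2n+2)^d} .
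\end{equation}

\begin{lemma}[IMS localisation]
\label{l:ims}
For every integer $m \ge 1$ there are functions $\chi_j \ge 0$, $j \in \Z^d$, supported in $B_j = mj + \Lambda_m$, such that $\sum_j \chi_j^2 = 1$ and
\begin{equation}
\label{e:ims}
\sum_j \Q(\chi_j f) \le \Q(f) + 3dm^{-2}\|f\|^2 .
\end{equation}
Consequently $\E[\mathcal{N}_\Lambda(E)] \le 3^d |\Lambda| \, \P[\lambda(\Lambda_m) \le E + 3dm^{-2}]$ for every finite $\Lambda$.
\end{lemma}

\begin{proof}
Let $\chi_j(x) = \prod_i \cos(\frac{\pi}{2m}(x_i - mj_i))$ on $B_j$. Then
\[ \sum_j \Q(\chi_j f) = \Q(f) + \sum_{\{x,y\}: x\sim y} f(x)f(y) \sum_j (\chi_j(x)-\chi_j(y))^2, \]
and the inner sum is at most $(\pi/2m)^2$, which gives \eqref{e:ims}. If $f \neq 0$ vanishes on every $B_j$ with $\lambda(B_j) \le E+3dm^{-2}$, then $\Q(f) > E\|f\|^2$. By the min-max principle, $\mathcal{N}_\Lambda(E)$ is at most the number of sites of $\Lambda$ covered by such boxes. Each site belongs to at most $3^d$ boxes.
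\end{proof}

\begin{lemma}
\label{l:poin}
Let $Q$ be a cell, $z \in Q$, and let $\D_Q$ be the part of $\D$ coming from edges inside $Q$. Then
\[ \sum_{x \in Q} f(x)^2 \le 2r^d f(z)^2 + C \big(r^2 + r^d \log^2(2r)\big) \D_Q(f). \]
\end{lemma}

\begin{proof}
For $x \in Q$, take nested cubes $\{x\} = Q_0 \subset Q_1 \subset \dots \subset Q$ with sides $\min\{2^i,r\}$. By the Poincar\'e inequality, the averages of $f$ over $Q_i$ and $Q_{i+1}$ differ by at most $C2^{i(1-d/2)}\D_Q(f)^{1/2}$. Summing over $i$, for both $x$ and $z$, gives $(f(x)-f(z))^2 \le C(r^{2-d}+\log^2(2r))\D_Q(f)$.
\end{proof}

\section{The variational problem}
\label{s:var}

Low energy states will converge to elements of
\[ \mathcal{F} = \{ F \in H^1(\R^d) : F \ge 0, \ \supp F \text{ is compact}, \ \|F\| = 1, \ \|\nabla F\| \le 1 \} . \]
The set $\{F>0\}$ need not be open, and $\capa$ ignores sets of zero Lebesgue measure, so an argument is required to compare $\capa(\{F>0\})$ with $\kappa$.

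\begin{lemma}
\label{l:pot}
Let $S$ be bounded with $|S|>0$, let $\rho_n \in \mathcal{P}(S)$ satisfy $I(\rho_n) \to 1/\capa(S)$, and set $w_n = \capa(S) \, |\cdot|^{-\alpha} * \rho_n$. Then $w_n$ converges in $L^2_{\mathrm{loc}}$ to a function $w$ with $w \ge 1$ a.e.\ on $S$. If $\alpha \le d-2$, the convergence holds in $H^1_{\mathrm{loc}}$. For $\eps \in (0,1)$, the sets $U_n = \{w_n > 1-\eps\}$ are bounded and open, and
\begin{equation}
\label{e:un}
\limsup_n \capa(U_n) \le (1-\eps)^{-2}\capa(S).
\end{equation}
\end{lemma}

\begin{proof}
Recall that $I(G)$ is a positive multiple of $\int |\xi|^{\alpha-d}|\widetilde G(\xi)|^2 d\xi$, where $\widetilde G$ is the Fourier transform. So $I$ is an inner product, and since $\mathcal{P}(S)$ is convex, the parallelogram law gives $I(\rho_n - \rho_m) \to 0$. For smooth $G$ supported in a fixed ball we have $\|\widetilde G\|_\infty \le C\|G\|$. Splitting the integral at $|\xi|=1$ gives $I(G) \le C\|G\|^2$, and also $I(\partial_i G) \le C\|G\|^2$ if $\alpha \le d-2$. As $\int w_n G = \capa(S) I(\rho_n,G)$, both convergence statements follow by duality.

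For $\rho \in \mathcal{P}(S)$ and $s \in (0,1)$ we have $I((1-s)\rho_n + s\rho) \ge 1/\capa(S)$. Expanding, and letting $n \to \infty$ and then $s \to 0$, we get $\int w\rho \ge 1$. Hence $w \ge 1$ a.e.\ on $S$.

Finally, $w_n$ is continuous and vanishes at infinity, and each $\rho \in \mathcal{P}(U_n)$ satisfies $1-\eps \le \int w_n \rho \le \capa(S) I(\rho_n)^{1/2} I(\rho)^{1/2}$. This gives \eqref{e:un}.
\end{proof}

We use two rearrangement inequalities. The first is the Faber--Krahn inequality: for non-zero $G \in H^1(\R^d)$,
\begin{equation}
\label{e:fk}
\|\nabla G\|^2 \ge \big( |B_*| / |\{G \neq 0\}| \big)^{2/d} \|G\|^2 ,
\end{equation}
with equality only if $|G|$ is a ground state of a ball \cite{bz}. The second is the isocapacitary inequality \cite{wat,bet,men}: if $\alpha \ge d-2$ and $U$ is bounded and open, then
\begin{equation}
\label{e:isocap}
\capa(U) \ge \capa(B_*) \, (|U|/|B_*|)^{\alpha/d} .
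\end{equation}
Together they show that $\kappa = \capa(B_*)$ when $\alpha \ge d-2$. For general $\alpha$, testing with the uniform density gives $\capa(U) \ge |U|^{\alpha/d}/C$, so that $\kappa>0$.

\smallskip
Let $\mathcal{O} \subset L^1(\R^d)$ be the set of translates of $F_*^2$. Distances to $\mathcal{O}$ are measured in $L^1$.

\begin{proposition}
\label{p:var}
Every $F \in \mathcal{F}$ satisfies $\capa(\{F>0\}) \ge \kappa$. If $\alpha \ge d-2$ and $F_n \in \mathcal{F}$ satisfy $\capa(\{F_n > 0\}) \to \kappa$, then $\operatorname{dist}(F_n^2,\mathcal{O}) \to 0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:pot} to $S = \{F>0\}$.

\smallskip\noindent\textbf{Case $\alpha < d-2$.}
Let $\chi : \R \to [0,1]$ be smooth, equal to $0$ on $(-\infty,1-\eps/2]$ and to $1$ on $[1,\infty)$, and let $F^m = \min\{F,m\}$. The function $F^m\chi(w_n)$ has compact support in $U_n$. Since $F^m$ is bounded and $\chi(w_n) \to \chi(w)$ boundedly and in $H^1_{\mathrm{loc}}$, it converges in $H^1$ to $F^m\chi(w) = F^m$. Thus $\limsup_n \lambda_1(U_n) \le \|F^m\|^{-2}$, and by \eqref{e:un}
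\[ \kappa \le (1-\eps)^{-2} \capa(S) \|F^m\|^{-\alpha} . \]
Now let $m \to \infty$ and $\eps \to 0$.

\smallskip\noindent\textbf{Case $\alpha \ge d-2$.}
Since $\liminf_n |U_n| \ge |S|$, it follows from \eqref{e:un} that \eqref{e:isocap} holds with $S$ in place of $U$. By \eqref{e:fk} we have $|S| \ge |B_*|$, so $\capa(S) \ge \kappa$.

For the second statement, the same two inequalities give $|\{F_n>0\}| \to |B_*|$. By the Sobolev inequality $F_n$ is bounded in $L^q$ for some $q>2$, and so $|\{F_n > \delta\}| \ge \delta$ for some $\delta>0$ and all $n$. By \cite[Theorem 8.10]{ll}, after translating and passing to a subsequence, $F_n$ converges weakly in $H^1$ and a.e.\ to some $F \neq 0$. Then $|\{F>0\}| \le |B_*|$ and $|\{F>0\} \setminus \{F_n>0\}| \to 0$, so that $|\{F_n \neq F\}| \le |B_*| + o(1)$. By weak convergence and \eqref{e:fk},
\[ 1 \ge \|\nabla F\|^2 + \|\nabla(F_n-F)\|^2 + o(1) \ge \|\nabla F\|^2 + 1 - \|F\|^2 + o(1). \]
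Hence $F$ attains equality in \eqref{e:fk} with $|\{F>0\}| = |B_*|$, and it is a multiple of a translate of $F_*$. It follows that $|\{F_n>0\}\setminus\{F>0\}| \to 0$. With the $L^q$ bound this gives $F_n \to F$ in $L^2$, so $F^2 \in \mathcal{O}$. The argument applies to every subsequence, which completes the proof.
\end{proof}

\section{Small eigenvalues: upper bounds}
\label{s:upper}

For $f : \Z^d \to \R$ define $f^R(x) = R^{d/2} f(\lfloor Rx \rfloor)$, so that $\|f^R\| = \|f\|$. We first isolate the deterministic part of the argument.

\begin{proposition}
\label{p:det}
Fix $M \ge 1$ and $\eta \in (0,1)$. For large $R$ there are levels $a_R \ge (1-\eta)A(\log R)^{1/p}$, and sets $\mathcal{G}_R$ of configurations on $\Lambda_{2MR}$ with $\P[\varphi \in \mathcal{G}_R] \ge 3/4$, which have the following property.

Suppose that, along some sequence $R \to \infty$, we are given $\psi_R \in \mathcal{G}_R$, functions $u_R : \Lambda_{2MR} \to \R$, and states $f_R$ in $\Lambda_{MR}$ with $\Q_{\psi_R+u_R}(f_R) \le R^{-2}$. Then along a subsequence $(f_R)^R$ converges in $L^2$ to some $F \in \mathcal{F}$, and
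\[ \liminf k(R) \capk(\{u_R \ge a_R\}) \ge \capa(\{F>0\}). \]
\end{proposition}

\begin{proof}
\textit{Choice of parameters.} Pick $\theta \in (0,\beta)$ and $\eta'>0$ with $(1-\eta')A(\theta) > (1-\eta)A$, and set
\[ r = \lceil R^{\theta/d} \rceil, \qquad y = (1-\eta')\sigma\sqrt{2\theta\log R} . \]
If $b<\infty$, let $h = (1-\eta')(b^{-1}(2-\theta)\log R)^{1/p}$, so that $v(h) = R^{-(1-\eta')^p(2-\theta)+o(1)}$. If $b=\infty$, let $h$ be a constant with $v(h)>0$. Put $v_* = \min\{v(h),1\}$ and $a_R = h+y$. Then $a_R \sim (1-\eta')A(\theta)(\log R)^{1/p}$, and since $\theta < \min\{2,d-\alpha\}$,
\begin{equation}
\label{e:scales}
r^d/v_* + r^2 + r^d\log^2(2r) = o(R^2) \qquad \text{and} \qquad r^d = o(R^d k(R)).
\end{equation}
Consider the cells that meet $\Lambda_{MR}$. Call such a cell \textit{marked} for $\psi$ if it contains a point $z_Q$ with $\psi(z_Q) \le -y$. By \eqref{e:min}, the probability $\eps_R$ that a given cell is not marked for $\varphi$ tends to zero. Let $\mathcal{G}_R$ be the set of $\psi$ for which the proportion of unmarked cells is at most $4\eps_R$. By Markov's inequality $\P[\varphi \in \mathcal{G}_R] \ge 3/4$.

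\smallskip
\textit{Compactness.} Write $F_R = (f_R)^R$. The difference quotients $R(F_R(\cdot+e_i/R) - F_R)$, $1 \le i \le d$, have total squared norm $R^2\D(f_R) \le 1$. Hence $\|F_R(\cdot+x)-F_R\| \le C(|x|+1/R)$, and by the Kolmogorov--Riesz theorem a subsequence converges in $L^2$ to some $F$ supported in $[-M,M]^d$. The difference quotients converge to $\partial_i F$ as distributions, so $\|\nabla F\| \le 1$ and $F \in \mathcal{F}$.

\smallskip
\textit{The state lives on lifted cells.} Call a marked cell \textit{lifted} if $u_R(z_Q) \ge a_R$, and let $W_R$ be the union of $\widehat Q$ over the marked cells which are not lifted. For such a cell $(\psi_R+u_R)(z_Q) < h$, so the potential at $z_Q$ is at least $v_*$. By Lemma \ref{l:poin} and \eqref{e:scales},
\[ \int_{W_R} F_R^2 \le C\big(r^d/v_* + r^2 + r^d\log^2(2r)\big) \Q_{\psi_R+u_R}(f_R) \to 0 . \]
Therefore $\int_{W_R}F^2 \to 0$, and so $|W_R \cap \{F>0\}| \to 0$. The unmarked cells also have vanishing rescaled volume. We conclude that the sets $\widehat Q$, with $Q$ lifted, cover $\{F>0\}$ up to a set of vanishing measure.

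\smallskip
\textit{Capacity of the lifted points.} Let $\rho \in \mathcal{P}(\{F>0\})$ and $\mu_R = \sum_{Q \text{ lifted}} (\int_{\widehat Q}\rho) \, \delta_{z_Q}$. This measure is carried by $\{u_R \ge a_R\}$, and its mass tends to one because $\rho$ is bounded. Lemma \ref{l:cond}, applied with $|K|$ and with arbitrary points in the other cells, gives $\mathcal{E}(\mu_R) \le (I(\rho)+o(1))k(R)$. Thus $\liminf k(R)\capk(\{u_R \ge a_R\}) \ge 1/I(\rho)$, and we optimise over $\rho$.
\end{proof}

\begin{proposition}
\label{p:upper}
The following hold as $R \to \infty$.
\begin{enumerate}
\item For every $M \ge 1$, $\P[\lambda(\Lambda_{MR}) \le R^{-2}] \le e^{-(1-o(1))\Phi(R)}$.
\item Let $\alpha \ge d-2$ and $\eps>0$. There is $c = c(\eps) \in (0,1/2)$ such that, for every $M \ge 1$, the probability that some state $f$ in $\Lambda_{MR}$ satisfies $\Q(f) \le R^{-2}$ and $\operatorname{dist}((f^R)^2,\mathcal{O}) \ge \eps$ is eventually at most $e^{-(1+c)\Phi(R)}$.
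\item For every $M \ge 1$ there is $M'$ such that eventually, for all $x \in \Z^d$ with $|x| \ge M'R$,
\[ \P[\lambda(\Lambda_{MR}) \le R^{-2}, \ \lambda(x+\Lambda_{MR}) \le R^{-2}] \le e^{-3\Phi(R)/2}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal{C} \subset L^2(\R^d)$ be closed, let $0<\kappa' < \inf_{F \in \mathcal{F}\cap\mathcal{C}} \capa(\{F>0\})$, and set $\tau^2 = \kappa' a_R^2/k(R)$. By Proposition \ref{p:gauss}(1), outside an event of probability
\[ e^{-\tau^2/2} \le \exp\big( -(1-\eta)^2 (\kappa'/\kappa) \Phi(R) \big) \]
we have $\varphi = \psi+u$ on $\Lambda_{2MR}$, with $\psi \in \mathcal{G}_R$ and $\|u\|_K \le \tau$. By \eqref{e:cs}, $k(R)\capk(\{u \ge a_R\}) \le \kappa'$. For large $R$, no configuration of this form admits a state $f$ in $\Lambda_{MR}$ with $\Q_{\psi+u}(f) \le R^{-2}$ and $f^R \in \mathcal{C}$, since a sequence of such states would contradict Proposition \ref{p:det}. In view of Proposition \ref{p:var}, the choices $\mathcal{C} = L^2$ and $\mathcal{C} = \{F : \operatorname{dist}(F^2,\mathcal{O}) \ge \eps\}$, with $\eta$ small, give (1) and (2).

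For (3), let $\mathcal{G}$ be the set of configurations on $\Lambda_{2MR} \cup (x+\Lambda_{2MR})$ whose two restrictions lie in $\mathcal{G}_R$ and its translate. It has probability at least $1/2$. Suppose that $\varphi = \psi+u$ with $\psi \in \mathcal{G}$, and that both eigenvalues are at most $R^{-2}$. By Propositions \ref{p:det} and \ref{p:var}, for large $R$ each of the two boxes carries a probability measure on $\{u \ge a_R\}$ of energy at most $(1+\eta)k(R)/\kappa$. If $M'$ is large, their mutual energy is at most $\eta k(R)/\kappa$, so their average has energy at most $(1+2\eta)k(R)/(2\kappa)$. By \eqref{e:cs},
\[ \|u\|_K^2 \ge \frac{2\kappa a_R^2}{(1+2\eta)k(R)} \ge \frac{4(1-\eta)^2}{1+2\eta}\Phi(R) > 3\Phi(R) \]
for small $\eta$. We conclude by Proposition \ref{p:gauss}(1) with $\tau^2 = 3\Phi(R)$.
\end{proof}

\begin{corollary}
\label{c:upper}
As $R \to \infty$, uniformly over finite $\Lambda \subset \Z^d$,
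\[ \P[\lambda(\Lambda) \le R^{-2}] \le \E[\mathcal{N}_\Lambda(R^{-2})] \le |\Lambda| e^{-(1-o(1))\Phi(R)} . \]
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:ims} with $m = \lceil MR \rceil$, and Proposition \ref{p:upper}(1) at scale $R(1+3d/M^2)^{-1/2}$. Then use the regular variation of $\Phi$ and let $M \to \infty$.
\end{proof}

\section{Small eigenvalues: the lower bound}
\label{s:lower}

\begin{proposition}
\label{p:lower}
For every $\eps>0$ there is $M$ such that, for all large $R$,
\[ \P[\lambda(\Lambda_{MR}) \le R^{-2}] \ge e^{-(1+\eps)\Phi(R)} . \]
\end{proposition}

\begin{proof}
\textit{The shift.} Fix $\delta>0$, a bounded open set $U$ with $\lambda_1(U)<1$ and $\capa(U) < \kappa+\delta$, and $F \in C_c^\infty(U)$ with $\|F\|=1$ and $\|\nabla F\|<1$. Apply Lemma \ref{l:pot} to $U$, and let $\zeta$ be a mollifier of small support. Then $w_n * \zeta \to w*\zeta \ge 1$ uniformly on $\supp F$, and $I(\rho_n*\zeta) \le I(\rho_n)$. Hence, for large $n$, a suitable multiple $\rho$ of $\rho_n*\zeta$ satisfies $I(\rho) < \kappa+\delta$ and $|\cdot|^{-\alpha}*\rho>1$ on $\supp F$.

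Choose $M$ so that $(-M,M)^d$ contains the supports of $F$ and $\rho$, and write $D = \Lambda_{MR}$. Let $\mu$ be as in Lemma \ref{l:cond} with $r=1$, and set
\[ a = (A+\delta)(\log R)^{1/p}, \qquad u = a \, (K*\mu)/k(R). \]
By that lemma, for large $R$ we have $u \ge a$ on $\supp F(\cdot/R)$ and $\|u\|_K^2 \le (\kappa+\delta)a^2/k(R)$.

\smallskip
\textit{The fluctuations.} Write $y(\theta) = \sigma\sqrt{2\theta\log R}$, so that $\P[|\varphi_0| \ge y(\theta)] \le R^{-\theta}$. Fix $\eta>0$ with $\sigma\sqrt{2\eta} \le \delta/2$, and let
\[ \mathcal{B} = \big\{ \psi \in \R^D : \max_D |\psi| \le y(d-\alpha+\eta) \big\} . \]
By Proposition \ref{p:gauss}(3), $\P[\varphi \in \mathcal{B}] \ge (1-R^{-(d-\alpha+\eta)})^{|D|} = e^{-o(\Phi(R))}$. By the same inequality, $\P[|\varphi_x| \ge y(\theta) \mid \varphi \in \mathcal{B}] \le R^{-\theta}$ for all $x \in D$ and $\theta \ge 0$. With $\bar v = \min\{v,1\}$, we claim that
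\begin{equation}
\label{e:claim}
\max_{x \in D} \E\big[ \bar v(a - |\varphi_x|) \mid \varphi \in \mathcal{B} \big] = o(R^{-2}).
\end{equation}
The event $|\varphi_x| > y(\beta+\eta)$ has conditional probability at most $R^{-2-\eta}$ if $\beta=2$, and zero if $\beta = d-\alpha$. Its complement is covered by finitely many events $y(\theta) \le |\varphi_x| \le y(\theta+\eta)$ with $\theta \in [0,\beta]$. Such an event has conditional probability at most $R^{-\theta}$, and on it, by the definition of $A$ and for large $R$,
\[ a - |\varphi_x| \ge \Big( \Big(\frac{2-\theta}{b}\Big)^{1/p} + \frac\delta2 \Big) (\log R)^{1/p} . \]
By the assumption on $v$ this forces $\bar v(a-|\varphi_x|) = o(R^{\theta-2})$, which proves \eqref{e:claim}.

By Markov's inequality there is $\eps_R \to 0$ such that the symmetric set
\[ \mathcal{G} = \Big\{ \psi \in \mathcal{B} : \sum_{x \in D} \bar v(a-|\psi_x|) \le \eps_R R^{d-2} \Big\} \]
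has probability $e^{-o(\Phi(R))}$. Proposition \ref{p:gauss}(2) then gives
\[ -\log \P[\varphi - u \in \mathcal{G}] \le \Big( \frac{(\kappa+\delta)(A+\delta)^2}{\kappa A^2} + o(1) \Big)\Phi(R) . \]

\textit{The test function.} Suppose that $\varphi-u \in \mathcal{G}$. Then the sum of $\bar v(\varphi_x)$ over $\supp F(\cdot/R)$ is at most $\eps_R R^{d-2}$. Let $f(x) = F(x/R)\id_{\{v(\varphi_x)<1\}}$. The indicator alters at most $\eps_R R^{d-2}$ sites, and each of them changes $\D$ by a bounded amount. The potential energy of $f$ is at most $\|F\|_\infty^2\eps_R R^{d-2}$. Hence $\Q(f) \le (\|\nabla F\|^2+o(1))R^{d-2}$ and $\|f\|^2 \sim R^d$, so $\lambda(D) \le R^{-2}$ for large $R$. It remains to take $\delta$ small.
\end{proof}

\section{Proof of the main theorems}
\label{s:proofs}

Let $Z_t(x)$ be the survival probability for the walk started from $x$. We use two consequences of the Feynman--Kac formula. For every finite $\Lambda$,
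\begin{equation}
\label{e:zlow}
\sum_{x\in\Lambda} Z_t(x) \ge e^{-t\lambda(\Lambda)} .
\end{equation}
For fixed $\eps>0$, large $t$ and $n \ge t^{1+\eps}$,
\begin{equation}
\label{e:zup}
Z_t \le e^{-t} + |\Lambda_n|^{1/2} e^{-t\lambda(\Lambda_n)} ,
\end{equation}
where the first term bounds the probability of leaving $\Lambda_n$ by time $t$.

\subsection{The Lifshitz tail and annealed survival}

\begin{proof}[Proof of Theorem \ref{t:gen}(1)--(2)]
Part (1) follows from \eqref{e:ids}, Corollary \ref{c:upper} and Proposition \ref{p:lower}, since $\log R = o(\Phi(R))$.

For (2), write $R = R_t$ and $S = \Phi(R)$, so that $tR^{-2} = \alpha S/2$ and $S = t^{\alpha/(\alpha+2)+o(1)}$. By stationarity and \eqref{e:zlow},
\[ \E[Z_t] \ge |\Lambda_{MR}|^{-1} e^{-\alpha S/2} \, \P[\lambda(\Lambda_{MR}) \le R^{-2}], \]
and Proposition \ref{p:lower} gives the lower bound on $\E[Z_t]$.

Next let $n = \lceil t^2 \rceil$ and $\lambda = \lambda(\Lambda_n)$. By Corollary \ref{c:upper}, for fixed $0 \le s<s'$,
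\[ \E[e^{-t\lambda}; s \le \lambda R^2 \le s'] \le \exp\big( -(\alpha s/2 + (s')^{-\alpha/2} - o(1))S \big), \]
while $\E[e^{-t\lambda}; \lambda R^2 \ge s] \le e^{-\alpha sS/2}$. Using a fine partition of a long interval, we find that for every closed $T \subset [0,\infty)$ which meets $(0,\infty)$,
\begin{equation}
\label{e:laplace}
\E[e^{-t\lambda}; \lambda R^2 \in T] \le \exp\big( -(\inf_T J - o(1))S \big), \qquad J(s) = \alpha s/2 + s^{-\alpha/2}.
\end{equation}
The function $J$ has its unique minimum at $s=1$, where it equals $1+\alpha/2$. With \eqref{e:zup} this gives the upper bound.
\end{proof}

\subsection{Quenched asymptotics}
We need to find a box with a small eigenvalue among many correlated candidates. For this we use the following simple sprinkled decoupling inequality; see \cite{mui} for more general inequalities of this kind.

\begin{lemma}
\label{l:dec}
Let $(Y,Y')$ be a centred Gaussian vector in $\R^l \times \R^l$ whose cross-covariance matrix $\Sigma$ has operator norm at most $\gamma$. For increasing Borel sets $\mathcal{A} \subset \R^l$ and $\delta>0$,
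\[ \P[Y \in \mathcal{A}, Y' \in \mathcal{A}] \le \P[Y+\delta \in \mathcal{A}] \, \P[Y'+\delta \in \mathcal{A}] + 4l e^{-\delta^2/(8\gamma)} . \]
\end{lemma}

\begin{proof}
Add to $(Y,Y')$ an independent Gaussian noise with covariance $\left(\begin{smallmatrix} \gamma \mathrm{Id} & -\Sigma \\ -\Sigma^T & \gamma \mathrm{Id}\end{smallmatrix}\right)$. The result has the law of a pair of independent copies of $Y$ and $Y'$, plus an independent noise with covariance $\gamma\mathrm{Id}$. Each of the $4l$ coordinates of the two noises exceeds $\delta/2$ in absolute value with probability at most $e^{-\delta^2/(8\gamma)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}(3)]
Note that $L_n = (\log n)^{1/\alpha+o(1)}$, that $L_{2n} \sim L_n$, and that $L_{t^s} \sim s^{1/\alpha}L_t$ for $s>0$. To prove the first statement it is enough to show that, for each $\eps \in (0,1)$, the events
\[ \{\lambda(\Lambda_n) \le ((1+\eps)L_n)^{-2}\} \qquad \text{and} \qquad \{\lambda(\Lambda_n) > ((1-\eps)L_n)^{-2}\} \]
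have probability at most a negative power of $n$. Indeed, we can then apply the Borel--Cantelli lemma along $n = 2^i$ and use monotonicity in $n$. For the first event this is Corollary \ref{c:upper}.

For the second, let $R = (1-\eps)L_n$ and $q(s) = \P[\lambda_{\varphi+s}(\Lambda_{MR}) \le R^{-2}]$, which is non-decreasing in $s$. The function $v(\cdot-1)$ satisfies Assumption \ref{a:main} with the same $p$ and $b$. So by Proposition \ref{p:lower} there are $M$ and $c \in (0,1/3)$ such that $q(-1) \ge n^{-d(1-3c)}$ for large $n$. Let $\delta = 1/\lceil n^{\alpha c/8} \rceil$. Since $q(0)/q(-1) \le n^d$, there is $s \in [-1,-\delta]$ with $q(s+\delta) \le n^{d\delta}q(s)$.

Place $m \ge n^{d(1-2c)}$ translates of $\Lambda_{MR}$ in $\Lambda_n$ at mutual distance at least $n^c$, and let $W$ count the translates $B$ with $\lambda_{\varphi+s}(B) \le R^{-2}$. The cross-covariance matrix of two of them has norm at most $C|\Lambda_{MR}|k(n^c) \le n^{-\alpha c/2}$. By Chebyshev's inequality and Lemma \ref{l:dec},
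\[ \P[W=0] \le \frac{1}{mq(s)} + (n^{2d\delta}-1) + 4|\Lambda_{MR}| \, n^{2d} \exp\big(-\delta^2 n^{\alpha c/2}/8\big) , \]
which is at most a negative power of $n$. If $W>0$ then $\lambda(\Lambda_n) \le R^{-2}$, since $s \le 0$ and $v$ is non-increasing. This proves the first statement.

\smallskip
Taking $n = \lceil t^{1+\eps}\rceil$ in \eqref{e:zup} and letting $\eps \to 0$ gives $-\log Z_t \ge (1-o(1))tL_t^{-2}$. For the reverse inequality, suppose that $\E[v(\varphi_0)]<\infty$ and let $n = \lfloor t^{1-\eps}\rfloor$. By Markov's inequality and the Borel--Cantelli lemma, eventually $v(\varphi) \le n^{d+2}$ on $\Lambda_n$. For each $x \in \Lambda_n$, the probability that the walk follows a given shortest path to $x$ during $[0,n^{-d-2}]$, and survives, is then at least $e^{-Cn\log n}$. Since $Z_t(x)$ is non-increasing in $t$, \eqref{e:zlow} gives
\[ Z_t \ge e^{-Cn\log n}\max_{x\in\Lambda_n}Z_t(x) \ge e^{-Cn\log n}|\Lambda_n|^{-1}e^{-t\lambda(\Lambda_n)} . \]
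As $n\log n = o(tL_t^{-2})$, we conclude by letting $\eps \to 0$.
\end{proof}

\subsection{Localisation}

\begin{proof}[Proof of Theorem \ref{t:shape}]
Let $R$, $S$, $n$ and $\lambda$ be as in the proof of Theorem \ref{t:gen}(2). Choose measurably a state $f_0$ in $\Lambda_n$ with $\Q(f_0) = \lambda$, and a point $\xi_t$ that minimises the $L^1$-distance between $(f_0^R)^2$ and $F_*^2(\cdot-\xi_t)$.

\smallskip
\textit{Regular environments.} Fix $\eps \in (0,1/4)$ and let $c = c(\eps)$ be as in Proposition \ref{p:upper}(2). Take $\delta>0$ so small that $R' = R/\sqrt{1+\delta}$ eventually satisfies $(1+c)\Phi(R') \ge (1+c/2)S$, and that dilating the density $F_*^2$ by $R'/R$ moves it by at most $\eps$ in $L^1$. Let $\delta' = \min\{\eps\delta, c/(2\alpha)\}$, choose $M$ with $3d/M^2 \le \delta'$, and let $\chi_j$ and $B_j$ be as in Lemma \ref{l:ims} with $m = \lceil MR\rceil$. For a large constant $M''$, call $\varphi$ \textit{regular} if:
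\begin{itemize}
\item[(a)] $|\lambda R^2-1| \le \delta'$.
\item[(b)] The union of the boxes $B_j$ which meet $\Lambda_n$ and satisfy $\lambda(B_j) \le (1+\delta)R^{-2}$ has diameter at most $M''R$.
\item[(c)] Every state $f$ in $\Lambda_n$ with $\Q(f) \le (1+\delta)R^{-2}$ and with support of diameter at most $M''R$ satisfies $\operatorname{dist}((f^R)^2,\mathcal{O}) \le 2\eps$.
\end{itemize}
By Proposition \ref{p:upper}(2)--(3) at scale $R'$, and a union bound over polynomially many boxes, (b) or (c) fails with probability at most $e^{-(1+c/2-o(1))S}$. Under (a) we have $e^{-t\lambda} \le e^{-(\alpha/2-c/4)S}$, and the case in which (a) fails is covered by \eqref{e:laplace}. By \eqref{e:zup} and Theorem \ref{t:gen}(2), $\varphi$ is therefore regular with $\widehat\P_t$-probability tending to one.

\smallskip
\textit{Almost optimal states.} Let $\varphi$ be regular, and let $\mathcal{M}$ be the set of states in $\Lambda_n$ with $\Q(f) \le (1+2\delta')R^{-2}$. For $f \in \mathcal{M}$ write $f_j = \chi_j f$. By \eqref{e:ims} and (a),
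\[ \sum_j \Q(f_j) \le (1+3\delta')R^{-2} \qquad \text{and} \qquad \Q(f_j) \ge (1-\delta')R^{-2}\|f_j\|^2 . \]
So the indices with $\Q(f_j) > (1+\delta)R^{-2}\|f_j\|^2$ have total mass $\sum\|f_j\|^2 \le 4\delta'/\delta \le 4\eps$. Let $\tilde f$ be the state whose square is proportional to the sum of $f_j^2$ over the other indices. By \eqref{e:convex} and (b), property (c) applies to $\tilde f$. Since $\|f^2-\tilde f^2\|_1 \le 8\eps$, we get $\operatorname{dist}((f^R)^2,\mathcal{O}) \le 10\eps$.

This applies to $f$, to $f_0$, and by \eqref{e:convex} to $((f^2+f_0^2)/2)^{1/2}$. Let $x$, $\xi_t$ and $x'$ be the centres of the corresponding nearest elements of $\mathcal{O}$. Then $F_*^2(\cdot-x)$ and $F_*^2(\cdot-\xi_t)$ each give mass at most $40\eps$ to the complement of $x'+B_*$. As $F_*>0$ on $B_*$, both $x$ and $\xi_t$ are close to $x'$ when $\eps$ is small. Hence there is $\omega = \omega(\eps)>0$, tending to zero with $\eps$, such that
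\begin{equation}
\label{e:close}
\|(f^R)^2 - F_*^2(\cdot-\xi_t)\|_1 \le \omega \qquad \text{for all } f \in \mathcal{M}.
\end{equation}

\textit{Tilting.} We may assume that $|G| \le 1$ and $\int GF_*^2=0$. Let $G_t(x) = G(x/R-\xi_t)$. For large $t$, every state $f$ in $\Lambda_n$ satisfies
\[ \Q(f) - \delta'R^{-2}\sum_x G_t(x)f(x)^2 \ge \lambda - 2\omega\delta'R^{-2} . \]
For $f \in \mathcal{M}$ this follows from \eqref{e:close}, and otherwise the left side is at least $(1+\delta')R^{-2} \ge \lambda$. By the exponential Markov inequality, and the Feynman--Kac formula for $H - \delta'R^{-2}G_t$ on $\Lambda_n$,
\[ E_0\Big[ e^{-\int_0^t v(\varphi_{X_s})ds} \, ; \, \frac1t\int_0^t G_t(X_s)\,ds \ge 3\omega \Big] \le e^{-t} + |\Lambda_n|^{1/2}e^{-t\lambda}e^{-\omega\delta'\alpha S/2} . \]
By \eqref{e:laplace} and Theorem \ref{t:gen}(2), the expectation of the right side is $o(\E[Z_t])$. The same holds for $-G$, and $\omega$ is arbitrarily small.
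\end{proof}

\end{document}
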